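\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{The number of moduli of a germ of hypersurface in $\C^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

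\begin{abstract}
We estimate the dimension of Zariski's moduli space for isolated
hypersurface singularities in $n\geq3$ variables. Let $v_{n}$ be the
volume of the part of the unit $n$-cube where the coordinates sum to
at most $n/3$. Every topological class with Milnor number $\mu$ has
at most $(1-\frac34v_{n})\mu$ moduli. This is optimal up to the value
of the absolute constant: for ordinary points of large multiplicity,
the difference between $\mu$ and the number of moduli lies
asymptotically between $\frac32v_{n}\mu$ and $3v_{n}\mu$. For
$n\geq4$, their number of moduli exceeds the generic dimension. The
upper bound comes from the action of the Saito module on the Tjurina
algebra and from a sharp inequality for the colengths of three ideals.
\end{abstract}
\maketitle

\section*{Introduction}

Zariski's moduli problem \cite{Zar} asks for a description of the set
of analytic types in a topological class of singularities, and first
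of all for its dimension. For plane curves, attention has centered on
the \emph{generic} dimension. Delorme \cite{Del} computed it for one
Puiseux pair, and Brian\c{c}on, Granger and Maisonobe \cite{BGM} for
the curves $x^{a}+y^{b}=0$. Hefez and Hernandes \cite{HH} classified
all plane branches. Genzmer \cite{Gen1} derived a closed formula for
every branch from the Saito module, and later an algorithm for every
reduced plane curve \cite{Gen2}.

Much less is known in $n\geq3$ variables. Moduli spaces of
semi-quasi-homogeneous germs have been constructed stratum by stratum
\cite{LP,GHP}. Varchenko \cite{Var} bounded the dimension of the
$\mu$-constant stratum in terms of the spectrum. His bound concerns
right equivalence, and for ordinary points of large multiplicity it is
asymptotic to $(1-1/n!)\mu$. For ordinary points the generic dimension
is also known, through the minimal Tjurina number: see Wahl \cite{Wahl}
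for $n=3$, and Ma and Zuo \cite{MZ} and Hu, Yau, Yu and Zuo \cite{HYYZ}
for all $n$.

This article deals with the dimension of the \emph{whole} moduli space,
for all isolated hypersurface singularities. We find the optimal upper
bound in terms of the Milnor number, up to an absolute constant in the
difference $\mu-\dim$. In the families that show optimality for
$n\geq4$, the Tjurina number is far from minimal.

\subsection*{The dimension of the moduli space.}

Let $\OO=\C\{x_{1},\ldots,x_{n}\}$, with maximal ideal $\mm$, and write
$\col I=\dim_{\C}\OO/I$. For $f\in\mm^{2}$ with an isolated critical
point, set $f_{i}=\partial f/\partial x_{i}$ and
\[
J=(f_{1},\ldots,f_{n}),\qquad T_{f}^{1}=\OO/(f,J),\qquad
\mu(f)=\col J,\qquad\tau(f)=\dim T_{f}^{1}.
\]
A \emph{family} over a connected manifold $W$ is a function $F(x,w)$,
holomorphic near $\{0\}\times W$, such that every $F(\cdot,w)$ is such
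a germ. Its Kodaira--Spencer map at $w$ sends $\xi\in T_{w}W$ to the
class of $\xi F$ in $T_{F(\cdot,w)}^{1}$.

\begin{defn*}
A family is \emph{effective} if its Kodaira--Spencer map is injective
at every point. For a set $\cl$ of germs, $\dim\M(\cl)$ is the largest
dimension of an effective family whose members lie in $\cl$.
\end{defn*}

This is the usual number of moduli for the analytic equivalence of
the hypersurfaces $\{f=0\}$. Let $\cl_{m}$ be the class of
\emph{ordinary $m$-fold points}, that is, of germs of multiplicity $m$
whose initial form has an isolated singularity. Their Milnor number is
$(m-1)^{n}$. Finally, set
\[
V_{n}(t)=\operatorname{vol}\Big\{x\in[0,1]^{n}\ \Big|\ \sum x_{i}\leq t\Big\},
\qquad v_{n}=V_{n}(n/3).
\]
Thus $v_{3}=\frac16$ and $v_{4}=\frac7{54}$. By Cram\'er's theorem,
$v_{n}^{1/n}\to0.8414\ldots$

\begin{mainthm}
Let $n\geq3$ and $m\geq3$.
\begin{enumerate}
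\item Let $\cl$ be any set of isolated hypersurface singularities in
$\C^{n}$ with Milnor number at most $\mu$, for instance a topological
class. Then
\[
\dim\M(\cl)\leq\Big(1-\frac34\,v_{n}\Big)\mu.
\]
If all the members of $\cl$ have multiplicity at least $m$, then
\[
\dim\M(\cl)\leq\Big(1-\frac32\cdot\frac{m-2}{m-1}\,v_{n}\Big)\mu.
\]
\item For fixed $n$ and $m\to\infty$,
\[
1-3v_{n}-o(1)\leq\frac{\dim\M(\cl_{m})}{(m-1)^{n}}\leq1-\frac32v_{n}+o(1).
\]
\item If $n(m-2)\geq3m+5$, then $\dim\M(\cl_{m})$ is strictly larger
than the generic dimension of $\M(\cl_{m})$.
\end{enumerate}
\end{mainthm}

\begin{rem*}
The theorem does not give an exact formula. A factor $2$ separates the
two estimates of $\mu-\dim\M$ in (2), and we do not know how to remove
it. Most of the work goes into (1). The lower bounds are elementary.
\end{rem*}

\begin{example*}
The generic dimension of $\M(\cl_{m})$, divided by $\mu$, tends to
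\begin{equation}
1-2V_{n}\Big(\frac{n-1}{2}\Big)-\frac1{n!}\label{eq:gen}
\end{equation}
as $m\to\infty$; see Section \ref{sec:ord}. The table compares this
limit with the bounds in (2).
\begin{center}
\begin{tabular}{lcccc}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$\\
\midrule
generic dimension & $0.500$ & $0.557$ & $0.542$ & $0.510$\\
$1-3v_{n}$ & $0.500$ & $0.611$ & $0.695$ & $0.758$\\
$1-\frac32v_{n}$ & $0.750$ & $0.806$ & $0.847$ & $0.879$\\
\bottomrule
\end{tabular}
\end{center}
For large $n$, the number (\ref{eq:gen}) is asymptotic to
$\sqrt{6/(\pi n)}$, whereas $1-3v_{n}\to1$. The generic component then
accounts for a vanishing proportion of the moduli.
\end{example*}

\begin{example*}
The method also applies when the multiplicity is fixed. Let $\cl$
consist of the germs with initial form $x_{1}^{4}+\cdots+x_{n}^{4}$,
where $3\mid n$. By Proposition \ref{prop:fermat}, the difference
$3^{n}-\dim\M(\cl)$ lies between two positive constant multiples of
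\[
\frac{\kappa^{n}}{\sqrt{n}},\qquad
\kappa=\min_{z>0}\frac{1+z+z^{2}}{z^{2/3}}=2.7551\ldots
\]
This is the constant in the cap set bound of Ellenberg and Gijswijt
\cite{EG}.
\end{example*}

\subsection*{The Saito module of a germ of hypersurface.}

Following Saito \cite{Sai}, let $\Der(f)$ be the module of vector
fields $\theta$ such that $\theta(f)=uf$ for some $u\in\OO$. The
cofactors $u$ form the ideal $\ia=(J:f)$. Multiplication by $f$
identifies $\OO/\ia$ with $(f,J)/J$, so
\[
\col\ia=\mu(f)-\tau(f).
\]
For $n\geq3$ the module $\Der(f)$ is not free, and the balanced bases
of \cite{Gen1} are not available. We use the following statement in
their place.

\begin{thm}
\label{thm:saito}Let $f$ be a generic member of an effective family of
dimension $d$. For any system of coordinates, there is an ideal $\ic$
such that
\[
\col\ic\leq\tau(f)-d\qquad\text{and}\qquad
f\,\ia^{2}\ic\subset(f_{1}^{2},f_{2},\ldots,f_{n}).
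\]
\end{thm}

A family with many moduli thus produces three large ideals whose
product is small. The next result limits how large they can be.

\begin{thm}
\label{thm:three}Let $n\geq3$ and let $y_{1},\ldots,y_{n}$ be a system
of parameters of $\OO$ such that $\OO/(y_{2},\ldots,y_{n})$ is reduced.
Let $g\in\OO$ and let $\ia,\ib,\ic$ be ideals. Assume that
$(g,y_{2},\ldots,y_{n})$, $\ia$, $\ib$, $\ic$ have finite colength and
that $g\,\ia\ib\ic\subset(y_{1},\ldots,y_{n})$. Then
\[
\col\ia+\col\ib+\col\ic\geq
3v_{n}\big(\col(y_{1},\ldots,y_{n})-\col(g,y_{2},\ldots,y_{n})\big).
\]
\end{thm}

The constant $3v_{n}$ is optimal. To see this, take $g=1$,
$y_{1}=x_{1}^{q}$ and $y_{j}=x_{j}^{q}-x_{1}^{q}$ for $j\geq2$. Let the
three ideals equal $(y_{1},\ldots,y_{n})+\mm^{\lceil nq/3\rceil}$, and
let $q\to\infty$.

The Frobenius map reduces Theorem \ref{thm:three} to a statement on the
discrete cube $Q_{k}=\{0,\ldots,q-1\}^{k}$. Call a triple
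$(\alpha,\beta,\gamma)$ of points of $Q_{k}$ \emph{complementary} if
$\alpha+\beta+\gamma=(q-1,\ldots,q-1)$.

\begin{thm}
\label{thm:cube}Let $n\geq3$ and $q\equiv1\bmod3$. Let
$a,b,c:Q_{n-1}\to[0,\infty)$ satisfy $a(\alpha)+b(\beta)+c(\gamma)\geq1$
for every complementary triple. Then
\[
\sum_{Q_{n-1}}(a+b+c)\geq(3v_{n}-\varepsilon_{q})\,q^{n-1},
\]
where $\varepsilon_{q}$ depends only on $n$ and $q$ and tends to $0$
as $q\to\infty$.
\end{thm}

Several ideas come from elsewhere. The threshold $n/3$ is that of the
polynomial method \cite{EG}. The use of a tangent space in Theorem
\ref{thm:saito}, and the resulting factor $2$, parallel the comparison
by Cohen and Moshkovitz \cite{CM} between the slice rank of a tensor and
its geometric rank \cite{KMZ}. Estimating colengths through leading
terms of Frobenius powers is in the spirit of Hern\'andez and Jeffries
\cite{HJ}, and Ma and Zuo \cite{MZ} used positive characteristic to
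study $\mu/\tau$.

\subsection*{Structure of the article.}

The upper bound is obtained as follows:
\begin{quote}
Theorem \ref{thm:cube} $\Longrightarrow$ Theorem \ref{thm:three},\qquad
Theorems \ref{thm:saito} and \ref{thm:three} $\Longrightarrow$ Main
Theorem (1).
\end{quote}
Section \ref{sec:saito} proves Theorem \ref{thm:saito} and the second
implication. Section \ref{sec:cube} proves Theorem \ref{thm:cube}, and
Section \ref{sec:frob} the first implication. Section \ref{sec:ord}
constructs the large families.

\section{The Saito module \& Theorem \ref{thm:three}
$\Longrightarrow$ Main Theorem (1)}\label{sec:saito}

For $\theta\in\Der(f)$ with $\theta(f)=uf$, set
$D_{\theta}h=\theta(h)-uh$. The identity
\[
\theta(f_{i})=\frac{\partial(uf)}{\partial x_{i}}
-\sum_{j}\frac{\partial\theta(x_{j})}{\partial x_{i}}f_{j}
\]
shows that $D_{\theta}$ preserves $(f,J)$. It therefore acts
$\C$-linearly on $T_{f}^{1}$. The next lemma is part of Palamodov's
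description of the modular stratum \cite{Pal}.

\begin{lem}
\label{lem:tangent}Let $F$ be a family over $W$. For $w$ in a dense
open subset of $W$ and $f=F(\cdot,w)$, the image of the
Kodaira--Spencer map at $w$ is killed by every $D_{\theta}$,
$\theta\in\Der(f)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the analytic space defined by $F$ and the
$\partial F/\partial x_{i}$. It contains $\{0\}\times W$, and the origin
is isolated in each fiber of $\Sigma\to W$. Hence $\{0\}\times W$ is an
irreducible component of $\Sigma$. Remove from $W$ the nowhere dense
set where other components meet it. Then $\OO_{\Sigma}$, along
$\{0\}\times W$, is a coherent $\OO_{W}$-module, and it is locally free
on a dense open set.

Let $w$ be a point of this set. By flatness, the relation
$\theta(f)=uf$ lifts to a relation $\Theta(F)=UF$ near $(0,w)$, where
$\Theta$ is a combination of the $\partial/\partial x_{i}$.
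Differentiate along $\xi\in T_{w}W$ and put $h=\xi F$. This gives
\[
\theta(h)-uh=(\xi U)f-(\xi\Theta)(f)\in(f,J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saito}]
Take $f$ as in Lemma \ref{lem:tangent}, and let $E\subset T_{f}^{1}$ be
the image of the Kodaira--Spencer map. It has dimension $d$. We first
degenerate the differential equations satisfied by $E$ into
$\OO$-linear ones.

For $t\in\C^{*}$, the subspace $E_{t}=e^{tx_{1}}E$ has dimension $d$. If
$h=e^{tx_{1}}h_{0}$ with $h_{0}\in E$, then in $T_{f}^{1}$
\[
D_{\theta}h=e^{tx_{1}}D_{\theta}h_{0}+t\,\theta(x_{1})h=t\,\theta(x_{1})h.
\]
So $E_{t}$ is killed by $\theta(x_{1})-t^{-1}D_{\theta}$. The
Grassmannian is compact, hence $E_{t}$ converges to a $d$-dimensional
subspace $E_{\infty}$ along some sequence $t\to\infty$. In the limit,
$\theta(x_{1})E_{\infty}=0$ for all $\theta\in\Der(f)$. The ideal
\[
\ic=\{h\in\OO\mid\theta(x_{1})h\in(f,J)\text{ for all }\theta\in\Der(f)\}
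\]
contains $(f,J)$, and its image in $T_{f}^{1}$ contains $E_{\infty}$.
Thus $\col\ic\leq\tau(f)-d$.

Now let $u,u'\in\ia$ and $h\in\ic$, and choose $\theta$ with
$\theta(f)=uf$. Since $u'\cdot(f,J)\subset J$, we have
$u'\theta(x_{1})h\in J$. Therefore
\[
fuu'h=f_{1}\,u'\theta(x_{1})h+\sum_{j\geq2}f_{j}\,u'\theta(x_{j})h
\in(f_{1}^{2},f_{2},\ldots,f_{n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem (1), assuming Theorem \ref{thm:three}]
Let $f$ be a generic member of an effective family of dimension $d$ in
$\cl$. The bounds increase with $\mu$, so we may take $\mu=\mu(f)$.
Write $\tau=\tau(f)$.

Suppose first that $f$ has multiplicity at least $m\geq3$. The gradient
of $f$ is a finite map germ, and a general line through the origin is
not contained in its discriminant. The preimage of such a line is a
generically smooth complete intersection curve, hence is reduced. So,
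in general linear coordinates, the polar curve
$\{f_{2}=\cdots=f_{n}=0\}$ is reduced. Moreover
\[
\mu'=\col(x_{1},f_{2},\ldots,f_{n})
\]
is then the Milnor number of a general hyperplane section. By
Teissier's inequality \cite{Tei1,Tei2}, it satisfies
$\mu\geq(m-1)\mu'$.

On each branch of the polar curve, $\mathrm{d}f=f_{1}\mathrm{d}x_{1}$,
so $\ord f=\ord f_{1}+\ord x_{1}$. Summing orders over the branches
gives
\[
\col(f,f_{2},\ldots,f_{n})=\mu+\mu',\qquad
\col(f_{1}^{2},f_{2},\ldots,f_{n})=2\mu.
\]
Apply Theorem \ref{thm:three} with $g=f$, the parameters
$f_{1}^{2},f_{2},\ldots,f_{n}$, and the ideals $\ia,\ia,\ic$ of Theorem
\ref{thm:saito}. Since $d\leq\tau$, we obtain
\begin{equation}
2(\mu-d)\geq2(\mu-\tau)+(\tau-d)\geq3v_{n}(\mu-\mu').\label{eq:key}
\end{equation}
This is the second bound. For $m=3$ it gives the first one.

Suppose now that $f$ has multiplicity $2$. By the splitting lemma,
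\[
f=\tilde{f}(x_{1},\ldots,x_{r})+x_{r+1}^{2}+\cdots+x_{n}^{2},
\qquad\tilde{f}\in\mm^{3}.
\]
If $r\geq1$, make a general linear change of $x_{1},\ldots,x_{r}$. The
curve $\{f_{2}=\cdots=f_{n}=0\}$ and the numbers $\mu,\mu'$ are then
those of $\tilde{f}$. So the curve is reduced and $\mu'\leq\mu/2$, and
(\ref{eq:key}) gives the first bound. If $r=0$, then
$T_{f}^{1}=\OO/\mm$. The members of the family lie in $\mm^{2}$, so the
Kodaira--Spencer map vanishes and $d=0$.
\end{proof}

\section{Three slices of a cube \& proof of Theorem \ref{thm:cube}}
\label{sec:cube}

Write $|\alpha|=\sum\alpha_{i}$. The \emph{slice of level $s$} of
$Q_{k}$ is the set $\{|\alpha|=s\}$. Couplings of uniform distributions
on slices of a cube are the main tool of Keevash and Lim \cite{KL} in
their work on sum-free sets, which builds on a reduction by Lepsveridze
and Sun. We include a proof of the discrete version that we need.

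\begin{lem}
\label{lem:coupling}Let $k\geq2$, and let $s_{1},s_{2},s_{3}\geq0$ be
integers with sum $k(q-1)$. There is a random complementary triple
$(\alpha,\beta,\gamma)$ in $Q_{k}$ whose three members are uniformly
distributed on the slices of levels $s_{1},s_{2},s_{3}$.
\end{lem}

\begin{proof}
Suppose that $k=2$, and set $l_{i}=\min(s_{i},2(q-1)-s_{i})$. The slice
of level $s_{i}$ consists of the points
\[
\Big(\frac{s_{i}}2+j,\ \frac{s_{i}}2-j\Big),\qquad
j=-\frac{l_{i}}2,\ -\frac{l_{i}}2+1,\ \ldots,\ \frac{l_{i}}2.
\]
If every $s_{i}\leq q-1$, then $l_{i}=s_{i}$ for all $i$. If, say,
$s_{1}>q-1$, then $l_{1}=l_{2}+l_{3}$. In both cases the $l_{i}$ have an
even sum and satisfy the triangle inequalities. By the Clebsch--Gordan
rule, there is an $SU(2)$-invariant unit vector
\[
\Psi\in\operatorname{Sym}^{l_{1}}\C^{2}\otimes
\operatorname{Sym}^{l_{2}}\C^{2}\otimes\operatorname{Sym}^{l_{3}}\C^{2}.
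\]
Expand it in orthonormal weight bases, indexed by the numbers $j$ above.
Then $|\Psi_{j_{1}j_{2}j_{3}}|^{2}$ is a probability distribution
supported on $j_{1}+j_{2}+j_{3}=0$, that is, on complementary triples.
Each marginal is the diagonal of a partial trace of the orthogonal
projector onto $\Psi$. This partial trace commutes with $SU(2)$, so it
is scalar by Schur's lemma. The marginals are therefore uniform.

Now let $k\geq3$. The set of complementary triples with the given levels
is finite. It is not empty, since its elements are the $3\times k$
matrices of nonnegative integers with row sums $s_{i}$ and column sums
$q-1$. Define a Markov chain on this set as follows. Choose a pair of
indices $\{i,j\}$ uniformly. Then resample the coordinates $i,j$ of the
three points by the case $k=2$, with levels $\alpha_{i}+\alpha_{j}$,
$\beta_{i}+\beta_{j}$ and $\gamma_{i}+\gamma_{j}$. Take any stationary
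distribution of this chain.

The point $\alpha$ performs a Markov chain of its own: whatever $\beta$
and $\gamma$ are, $(\alpha_{i},\alpha_{j})$ is replaced by a uniform
point of $Q_{2}$ with the same sum. This chain has a symmetric
transition matrix. It is irreducible, because one passes from $\alpha$
to any $\alpha'$ of the same level by repeatedly moving a unit from a
coordinate where $\alpha$ is larger to one where it is smaller. Its only
stationary distribution is thus uniform. The same holds for $\beta$ and
$\gamma$.
\end{proof}

\begin{lem}
\label{lem:band}Let $q\geq2$ be any integer such that $t=n(q-1)/3$ is
an integer. Let
\[
B=\{\alpha\in Q_{n-1}\mid t-(q-1)\leq|\alpha|\leq t\}.
\]
Then $\#B$ is the cardinality of the slice of level $t$ of $Q_{n}$. If
$a(\alpha)+b(\beta)+c(\gamma)\geq1$ for all complementary triples in
$Q_{n-1}$, then $\sum_{B}(a+b+c)\geq\#B$.
\end{lem}

\begin{proof}
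Forgetting the last coordinate maps the slice of level $t$ of $Q_{n}$
bijectively onto $B$. Lemma \ref{lem:coupling}, with $k=n$ and levels
$t,t,t$, thus gives a random complementary triple in $Q_{n-1}$ whose
members are uniform on $B$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Write $q=3r+1$, $t=nr$, $t_{0}=t-3r$ and $S=(n-1)(q-1)=2t+t_{0}$. Let
$\ell(s)$ be the cardinality of the slice of level $s$ of $Q_{n-1}$, and
let $\varphi(s)\geq0$ be the mean of $a+b+c$ on it. We must bound
$\sum_{s}\ell(s)\varphi(s)$ from below. Lemma \ref{lem:band} reads
\begin{equation}
\sum_{s=t_{0}}^{t}\ell(s)\varphi(s)\geq\#B.\label{eq:band}
\end{equation}
Lemma \ref{lem:coupling}, applied to the three cyclic permutations of
the levels, gives
\begin{equation}
\varphi(s)+\varphi(s')+\varphi(s'')\geq3\qquad\text{if }s+s'+s''=S.
\label{eq:levels}
\end{equation}

The sequence $\ell$ is symmetric and unimodal, so it is nondecreasing
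on $[0,\lceil S/2\rceil]$. Note that $t\leq S/2$, since $n\geq3$. On the
slice of level $t$ of $Q_{n}$, the last coordinate has mean $r$ by
symmetry. This means that
\begin{equation}
\sum_{j=0}^{r}(r-j)\,\ell(t-j)=\sum_{j=r}^{3r}(j-r)\,\ell(t-j).
\label{eq:mean}
\end{equation}
The left side is at most $\frac12r(r+1)\ell(t)$, and the right side is at
least $r(2r+1)\ell(t_{0})$. Hence
\begin{equation}
\ell(t)\geq4\lambda\,\ell(t_{0}),\qquad\lambda=\frac{2r+1}{2r+2}.
\label{eq:four}
\end{equation}

For each $s$ with $0\leq s\leq t_{0}-2$, set
$s'=\lfloor(S-s)/2\rfloor$ and $s''=\lceil(S-s)/2\rceil$. Both lie in
$[t+1,\lceil S/2\rceil]$. Multiply (\ref{eq:levels}) by
$\lambda\ell(s)$ and sum over these $s$. A level $u>t$ occurs at most
four times: twice for $s=S-2u$, and once for each of $s=S-2u\pm1$. If it
occurs, then by (\ref{eq:four}) the total coefficient of $\varphi(u)$ is
at most $4\lambda\ell(t_{0})\leq\ell(t)\leq\ell(u)$. No level in
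$[t_{0},t]$ occurs. Adding (\ref{eq:band}), we get
\begin{equation}
\sum_{s}\ell(s)\varphi(s)\geq\#B+3\lambda\sum_{s\leq t_{0}-2}\ell(s).
\label{eq:total}
\end{equation}

To evaluate the right side, count the points of $Q_{n}$ of level at most
$t$ according to their first $n-1$ coordinates. By (\ref{eq:mean}), their
number is
\[
q\sum_{s<t_{0}}\ell(s)+\sum_{j=0}^{3r}(j+1)\ell(t-j)
=q\sum_{s<t_{0}}\ell(s)+\frac{q+2}3\,\#B.
\]
It is also $(v_{n}+o(1))q^{n}$. Since $\lambda\to1$,
$\ell(s)\leq q^{n-2}$ and $\#B\leq q^{n-1}$, the right side of
(\ref{eq:total}) equals $(3v_{n}+o(1))q^{n-1}$.
\end{proof}

\section{Theorem \ref{thm:cube} $\Longrightarrow$ Theorem \ref{thm:three}}
\label{sec:frob}

Write $y=(y_{1},\ldots,y_{n})$ and $z=(y_{2},\ldots,y_{n})$. The proof
has four steps.

\subsection{Step 1: reduction to positive characteristic.}

Let $\mathfrak{d}$ be the ideal generated by $z$ and by the maximal
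minors of the Jacobian matrix of $z$. It has finite colength, because the
curve $\{z=0\}$ is reduced. Choose $N$ such that $\mm^{N}$ lies in each
of the six ideals
\[
\ia,\quad\ib,\quad\ic,\quad(y),\quad(g,z),\quad\mathfrak{d}.
\]
Replace $g$, the $y_{i}$ and the generators of $\ia,\ib,\ic$ by their
Taylor polynomials of degree $N+1$. By Nakayama's lemma the six ideals do
not change. The inclusion $g\ia\ib\ic\subset(y)$ still holds.

Let $\Lambda\subset\C$ be the ring generated by the coefficients of
these polynomials. For each of the six ideals $I$, the inclusion
$\mm^{N}\subset I+\mm^{N+1}$ and the value of $\col(I+\mm^{N+1})$ are
determined by the ranks of finitely many matrices with entries in
$\Lambda$. So is the inclusion $g\ia\ib\ic\subset(y)+\mm^{N+1}$. In each
nonzero matrix choose a nonzero minor of maximal size. As $\Lambda$ is a
finitely generated domain, some maximal ideal contains neither $3$ nor
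any of these minors. Its residue field is finite, of characteristic
$p\neq3$. Let $\Bbbk$ be an algebraic closure of this field.

Reduce all the data to $R=\Bbbk[[x_{1},\ldots,x_{n}]]$, keeping the same
notation. The ranks are preserved. By Nakayama's lemma, the six ideals
keep their colengths, and $g\ia\ib\ic\subset(y)$ holds in $R$. The ring
\[
\Gamma=R/(z)
\]
is a one-dimensional complete intersection. It is reduced, because
$\mathfrak{d}$ has finite colength. It suffices to prove the inequality
in $R$.

\subsection{Step 2: Frobenius powers.}

Let $q$ be an even power of $p$, so that $q\equiv1\bmod3$. For an ideal
$I$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of its
elements. The ring $R$ is free of rank $q^{n}$ over its subring of
$q$-th powers. Hence
\begin{equation}
\col I^{[q]}=q^{n}\col I.\label{eq:frob}
\end{equation}
Taking $q$-th powers in the hypothesis gives
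\begin{equation}
g^{q}\,\ia^{[q]}\ib^{[q]}\ic^{[q]}\subset
Y:=(y_{1}^{q},\ldots,y_{n}^{q}).\label{eq:incl}
\end{equation}

\subsection{Step 3: leading coefficients along the curve.}

Order $\mathbb{N}^{n-1}$ lexicographically. Let $M_{\alpha}$ be the ideal
of $R$ generated by the $z^{\beta}$ with $\beta\geq\alpha$, and let
$M_{\alpha}^{+}$ be generated by those with $\beta>\alpha$. The ring $R$
is free over $\Bbbk[[y]]$. Colon ideals of monomial ideals in $y$ can
therefore be computed in $\Bbbk[[y]]$. With $\omega=(q-1,\ldots,q-1)$,
this gives
\begin{equation}
(M_{\alpha}^{+}:z^{\alpha})=(z),\qquad
\big((Y+M_{\omega}^{+}):z^{\omega}\big)=(y_{1}^{q},z).\label{eq:colon}
\end{equation}

For an ideal $I$ of finite colength, let $I_{\alpha}$ be the image of
$\big((I+M_{\alpha}^{+}):z^{\alpha}\big)$ in $\Gamma$. Then
\[
\Gamma/I_{\alpha}\simeq(I+M_{\alpha})/(I+M_{\alpha}^{+}).
\]
Since $M_{\alpha}^{+}\supset M_{\alpha'}$ for $\alpha<\alpha'$, these are
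distinct steps of one filtration of $R/I$. Thus
\begin{equation}
\col I\geq\sum_{\alpha\in Q_{n-1}}\dim_{\Bbbk}\Gamma/I_{\alpha}.
\label{eq:layers}
\end{equation}
The order is compatible with addition, so
$I_{\alpha}I'_{\beta}\subset(II')_{\alpha+\beta}$. By (\ref{eq:colon}),
$Y_{\omega}=y_{1}^{q}\Gamma$. It follows from (\ref{eq:incl}) that
\begin{equation}
g^{q}\,(\ia^{[q]})_{\alpha}(\ib^{[q]})_{\beta}(\ic^{[q]})_{\gamma}
\subset y_{1}^{q}\Gamma\label{eq:oncurve}
\end{equation}
for every complementary triple in $Q_{n-1}$.

\subsection{Step 4: orders on the branches.}

Let $\overline{\Gamma}=\prod_{i}\Bbbk[[t_{i}]]$ be the normalization of
$\Gamma$. Let $\ord_{i}$ be the order on the $i$-th factor, and set
$\delta=\dim\overline{\Gamma}/\Gamma<\infty$. Every ideal
$K\subset\Gamma$ of finite colength satisfies
\begin{equation}
\dim\Gamma/K\geq\dim\overline{\Gamma}/K\overline{\Gamma}-\delta
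=\sum_{i}\ord_{i}K-\delta.\label{eq:delta}
\end{equation}
Set $e_{i}=\ord_{i}y_{1}-\ord_{i}g$. The colength of the ideal generated
by a nonzerodivisor of $\Gamma$ is the sum of its orders. Hence
\[
\sum_{i}e_{i}=\col(y)-\col(g,z).
\]
If $e_{i}>0$, then by (\ref{eq:oncurve}) the three functions
\[
\alpha\longmapsto\frac{\ord_{i}(\ia^{[q]})_{\alpha}}{qe_{i}},\qquad
\beta\longmapsto\frac{\ord_{i}(\ib^{[q]})_{\beta}}{qe_{i}},\qquad
\gamma\longmapsto\frac{\ord_{i}(\ic^{[q]})_{\gamma}}{qe_{i}}
\]
satisfy the hypothesis of Theorem \ref{thm:cube}. On the other branches
we only use that orders are nonnegative. Combining this with
(\ref{eq:frob}), (\ref{eq:layers}) and (\ref{eq:delta}), we find
\[
q^{n}(\col\ia+\col\ib+\col\ic)\geq
(3v_{n}-\varepsilon_{q})\,q^{n}\sum_{e_{i}>0}e_{i}-3\delta q^{n-1}.
\]
Divide by $q^{n}$ and let $q\to\infty$. This proves Theorem
\ref{thm:three}, and with it part (1) of the Main Theorem.\qed

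\section{Ordinary points \& end of the proof of the Main Theorem}
\label{sec:ord}

Fix $n,m\geq3$, and set $\mu=(m-1)^{n}$ and $\sigma=n(m-2)$. Define
\begin{gather*}
\sum_{j}h_{j}X^{j}=(1+X+\cdots+X^{m-2})^{n},\qquad N(t)=\sum_{j<t}h_{j},\\
\rho(t)=N\Big(\Big\lceil\frac{\sigma+1-t}2\Big\rceil\Big)
+N\Big(\Big\lfloor\frac{\sigma+1-t}2\Big\rfloor\Big).
\end{gather*}
One has $h_{j}=h_{\sigma-j}$, and $h_{j}$ is strictly increasing for
$0\leq j\leq\sigma/2$. For a form $P$ of degree $m$ with an isolated
singularity, let $\cl(P)=P+\mm^{m+1}$.

\begin{prop}
\label{prop:lower}For every integer $t\geq m+1$,
\[
\dim\M(\cl(P))\geq\mu-N(t)-\rho(t),\qquad
\dim\M(\cl_{m})\geq h_{m}+\mu-N(t)-\rho(t).
\]
\end{prop}

\begin{proof}
Consider the germs $f=P+G$, where $G$ runs over the polynomials whose
terms have degrees in $[t,\sigma]$. Let $A=\OO/J$. The initial forms of
the $f_{i}$ form a regular sequence, so
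$\dim\mm^{j}A/\mm^{j+1}A=h_{j}$ and $\mm^{\sigma+1}A=0$. By Euler's
identity $mf-\sum x_{i}f_{i}\in\mm^{t}$, so $fA\subset\mm^{t}A$. For
every $j\geq0$ we get
\[
\dim fA\leq\dim A/\mm^{j}A+\dim\mm^{j+t}A=N(j)+N(\sigma+1-t-j).
\]
Hence $\dim fA\leq\rho(t)$. The image of the Kodaira--Spencer map is
$\mm^{t}A/fA$, which has dimension at least $\mu-N(t)-\rho(t)$. If $P$
varies too, the forms of degree $m$ add at least $h_{m}$ dimensions,
since they span $\mm^{m}A/\mm^{m+1}A$.

The Tjurina algebras are the cokernels of a polynomial family of linear
maps into $\OO/\mm^{\sigma+1}$. They form a vector bundle over a dense
open set of parameters. At a point of this set, choose an affine subspace
complementary to the kernel of the Kodaira--Spencer map. Near that point
it parametrizes an effective family of the required dimension.
\end{proof}

\begin{proof}[Proof of Main Theorem (2)]
The upper bound follows from (1). For the lower bound, apply Proposition
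\ref{prop:lower} with $t=\max(m,\lfloor\sigma/3\rfloor)+1$. Since
$n\geq3$, both $t/m$ and $(\sigma+1-t)/2m$ tend to $n/3$. By Riemann
sums, $N(t)/\mu\to v_{n}$ and $\rho(t)/\mu\to2v_{n}$.
\end{proof}

\begin{proof}[Proof of Main Theorem (3)]
The generic dimension is the rank of the Kodaira--Spencer map at a
general polynomial of large degree in $\cl_{m}$. The image of this map is
$\mm^{m}A/fA$, which has dimension $\tau_{\min}-N(m)$. By
\cite[Theorems 1--3]{HYYZ}, the Tjurina number of a general such
polynomial is
\[
\tau_{\min}=\mu-\sum_{j\geq0}\min(h_{j},h_{j+m+1})=\mu-\rho(m+1).
\]
The generic dimension is thus $\mu-N(m)-\rho(m+1)$, which gives
(\ref{eq:gen}).

Now take $t=m+2$ in Proposition \ref{prop:lower}. It shows that
$\dim\M(\cl_{m})$ exceeds the generic dimension by at least
\[
\rho(m+1)-\rho(m+2)-h_{m+1}=h_{\lfloor(\sigma-m-1)/2\rfloor}-h_{m+1}.
\]
If $\sigma\geq3m+5$, then
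$m+1<\lfloor(\sigma-m-1)/2\rfloor\leq\sigma/2$, and this difference is
positive.
\end{proof}

For the ordinary point of multiplicity $13$ in $\C^{4}$, for instance,
the excess is at least $h_{15}-h_{14}=96$.

When the initial form is a sum of powers, initial ideals can replace the
Frobenius map. This gives an estimate adapted to a fixed multiplicity.

\begin{prop}
\label{prop:fermat}Let $P=x_{1}^{m}+\cdots+x_{n}^{m}$, and assume that
$k=\sigma/3$ is an integer with $k\geq m$. Then
\[
\frac{m-2}2\,h_{k}\leq\mu-\dim\M(\cl(P))\leq h_{k}+3N(k).
\]
\end{prop}

\begin{proof}
The right inequality is Proposition \ref{prop:lower} with $t=k+1$.

For the left one, take an effective family of dimension $d$ in $\cl(P)$,
and let $f,\ia,\ic$ be as in Theorem \ref{thm:saito}. Define the initial
monomial of a series as the lexicographically largest one among its
terms of lowest degree. Passing to initial ideals preserves colengths.
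We have $\ini f=x_{1}^{m}$ and
\[
\ini(f_{1}^{2},f_{2},\ldots,f_{n})=(x_{1}^{2m-2},x_{2}^{m-1},\ldots,x_{n}^{m-1}).
\]
Indeed, the left side contains the right side, and both have colength
$2\mu$.

Let $q=m-1$ and $x'=(x_{2},\ldots,x_{n})$. For $\alpha\in Q_{n-1}$, let
$a(\alpha)$ be the least $j$ such that
$x_{1}^{j}x'^{\alpha}\in\ini\ia$. Define $c(\alpha)$ in the same way from
$\ic$. By Theorem \ref{thm:saito},
$a(\alpha)+a(\beta)+c(\gamma)\geq m-2$ for every complementary triple.
Lemma \ref{lem:band} now gives
\[
2(\mu-d)\geq2\col\ia+\col\ic\geq\sum_{Q_{n-1}}(2a+c)\geq(m-2)h_{k}.\qedhere
\]
\end{proof}

Finally, fix $m$, and let $\kappa$ be the minimum of
$X^{-(m-2)/3}(1+X+\cdots+X^{m-2})$ for $X>0$. It is attained at some
$X_{0}<1$. The numbers $h_{j}X_{0}^{j-k}/\kappa^{n}$ form the law of a
sum of $n$ independent identically distributed variables, and this law
has mean $k$. By the local limit theorem, these numbers are uniformly
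$O(n^{-1/2})$, and the one with $j=k$ has order exactly $n^{-1/2}$. Both
sides of Proposition \ref{prop:fermat} therefore have order
$\kappa^{n}/\sqrt{n}$. The case $m=4$ is the second example of the
introduction.

\end{document}
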